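# Existence domains and power thresholds of topological gap solitons in equidistant lithium niobate waveguide arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Equidistant arrays of lithium niobate waveguides support two-colour topological gap solitons. So far they have been found numerically, with the conclusion that all bulk solitons have a power threshold [1]. In this work we analyze the same model rigorously. We prove that bulk solitons exist for all propagation constants and phase mismatches allowed by the linear spectra. Their threshold vanishes exactly when the phase matching lies outside the gap by at least the second harmonic coupling $C_s$. For phase matching inside the gap, it tends to a positive limit as $C_s\to0$, which we characterize. We prove that edge solitons exist across the gap when $C_s$ is weak, and explain why none were found in one spectrally allowed interval. We also derive the threshold of edge solitons and a necessary and sufficient condition for their spectral stability at low power.

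## I. Introduction

Nonlinearity allows the localized states of topological photonic structures to be controlled by the power of light [2]. Topological solitons have been studied in the nonlinear Dirac model [3], in the Kerr Su–Schrieffer–Heeger chain, where a planar map gives edge solitons up to the band edge [4], and in dimerized $\chi_2$ arrays [5]. As in other lattices [6], a basic question is how much power such a state requires.

In equidistant lithium niobate arrays, non-trivial topology results from the coupling of two mode families at the fundamental harmonic (FH) [7], while the second harmonic (SH) is trivial. Gorbach found two-colour edge states in this system and examined their stability [8]. He then computed two families each of bulk and edge solitons [1]. That study concluded that the phase matching must stay inside the gap, and that only edge solitons can be thresholdless. It also left open an allowed interval in which no edge solitons could be found.

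In this work we prove where these solitons exist and determine their thresholds, showing in particular that the bulk threshold can be removed. We build on several known ideas. Pankov used linking arguments for discrete Kerr gap solitons [9]. Dohnal, Plum and Reichel obtained surface solitons by comparison with a bulk ground state [10]. Optimal potentials in a spectral gap were related to nonlinear Dirac equations in Ref. [11], and zeros of the local Green function were related to topology in Ref. [12]. Low-power solitons at large mismatch are familiar from the cascading limit [13]. Here we locate the exact mismatch at which they appear.

## II. The model

We use the tight-binding model of Ref. [1]. The FH amplitudes $U_j=(A_j,B_j)^T$ are coupled by

$$
(HU)_j=\hat\Delta U_j+\hat C_+U_{j+1}+\hat C_-U_{j-1},\quad
\hat\Delta=\begin{bmatrix}-n_-&0\\0&n_-\end{bmatrix},\quad
\hat C_\pm=\begin{bmatrix}C_a&\pm C_x\\\mp C_x&C_b\end{bmatrix}.\tag{1}
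$$

Bulk states live on the infinite array. Edge states live on $j\ge1$ and are extended by zero when needed. The corresponding operators carry the subscript $e$ where the distinction matters.

Put $n_u=-n_-+2C_a$ and $n_l=n_-+2C_b$. We assume $C_a,C_x>0>C_b$ and

$$
0<\max(C_a,|C_b|)\,(n_u-n_l)<4C_x^2<4C_a|C_b|.\tag{2}
$$

The reference geometry of Ref. [1] satisfies these conditions. It has $n_-\approx0.015$, $C_a=0.0076$, $C_b=-0.0132$, $C_x=0.0068$, SH coupling $C_s=1.35\cdot10^{-5}$, and nonlinear coefficients $(\gamma_a,\gamma_b)=(1.1,0.4)\cdot10^{-4}\,\mathrm W^{-1/2}$. All numbers below come from inserting these rounded values into our formulas.

We write $\|\cdot\|$ for the $\ell^2$ norm, $(Ts)_j=s_{j+1}+s_{j-1}$, and $c$ for positive constants.

### A. Linear properties at the fundamental frequency

With $x=2\cos\kappa$, the bands are the zeros of

$$
D(x,\mu)=(C_ax-n_--\mu)(C_bx+n_--\mu)+C_x^2(x^2-4).\tag{3}
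$$

By Eq. (2), $D$ is concave in $x$, and $\partial_xD(2,\mu)>0$ for $n_l\le\mu\le n_u$. Hence $D\le(n_u-\mu)(n_l-\mu)-c(2-x)$ for these $\mu$ and $x\le2$. The gap is therefore $(n_l,n_u)$, and both band edges are parabolic:

$$
(H-n_u)(H-n_l)\ge c\,(2-T).\tag{4}
$$

The edge mode is explicit, as in related models [14]. Define

$$
m=\frac{2n_-}{C_a-C_b}\in(0,2),\quad \theta=\frac{C_x}{\sqrt{C_a|C_b|}}\in(0,1),\quad n_e=n_-\frac{C_a+C_b}{C_a-C_b}\in(n_l,n_u),
$$

and let $v$ be the unit vector along $(\sqrt{|C_b|},\sqrt{C_a})$. With $\hat C=\mathrm{diag}(C_a,C_b)$ we have

$$
n_e-\hat\Delta=m\hat C,\qquad \hat C_\pm v=(1\pm\theta)\hat Cv.\tag{5}
$$

Thus $\phi_j=f_jv$ satisfies $H_e\phi=n_e\phi$ if

$$
(1+\theta)f_{j+1}-mf_j+(1-\theta)f_{j-1}=0,\qquad f_0=0.\tag{6}
$$

Both characteristic roots lie inside the unit circle, and we normalize $\|\phi\|=1$. The vector $(v_a,-v_b)$ obeys Eq. (5) with $\theta\to-\theta$ and gives a growing solution. So $n_e$ is a simple eigenvalue.

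Let $G(\mu)=[(\mu-H)^{-1}]_{00}$ be the on-site Green matrix of the infinite array. It is diagonal, by the symmetry $(A_j,B_j)\to(A_{-j},-B_{-j})$. It is strictly decreasing in the gap, since $G'=-[(\mu-H)^{-2}]_{00}$.

An eigenmode $u$ of $H_e$ solves the infinite problem with the source $-\hat C_+u_1$ at $j=0$. Since $u_0=0$, this gives $G(\mu)\hat C_+u_1=0$. Both components of $\hat C_+\phi_1$ are non-zero, and therefore

$$
G(n_e)=0,\qquad (\mu-n_e)\,G(\mu)<0\quad\text{for }\mu\ne n_e.\tag{7}
$$

In particular, $H_e$ has no other eigenvalue in the gap.

We also need to know that the edge creates no resonances. For $R(\lambda)=(\lambda-H_e)^{-1}$,

$$
|R_{jk}(\lambda)|=O(j^2k^2)\quad\text{uniformly outside any neighbourhood of }n_e.\tag{8}
$$

To see this, note that decaying solutions are $u_j=Z^ju_0$ with $Z=R_{11}\hat C_-$. The eigenvalues $z_{1,2}$ of $Z$ lie in the unit disc, and

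$$
\hat C_+Z^2+(\hat\Delta-\lambda)Z+\hat C_-=0,\qquad R_{jk}=\sum_{l=1}^{\min(j,k)}Z^{j-l}R_{11}(Z^T)^{k-l}.\tag{9}
$$

The second formula follows by removing the first site repeatedly. If $Z$ is bounded, then $\|Z^j\|=O(j+1)$, which gives Eq. (8).

Suppose instead that $\|Z\|\to\infty$. Along a subsequence, $\lambda$ and $z_{1,2}$ converge, and $Z/\|Z\|$ tends to a non-zero nilpotent matrix. A unit eigenvector for $z_1$ tends to a vector $y$ that spans both the kernel and the range of this matrix. Using $Z^2=(z_1+z_2)Z-z_1z_2$ in Eq. (9), and also applying Eq. (9) to the eigenvector, we find

$$
[(z_1+z_2)\hat C_++\hat\Delta-\lambda]y=0,\qquad [z_1^2\hat C_++z_1(\hat\Delta-\lambda)+\hat C_-]y=0.
$$

Hence $\hat C_-y=z_1z_2\hat C_+y$. As $|z_1z_2|\le1$, Eq. (5) forces $y\parallel v$, and the first relation then gives $\lambda=n_e$. This proves Eq. (8).

Finally, let $y$ belong to the spectral subspace $H_e\le n_l$. The part of $R_{11}(\lambda)$ coming from this subspace stays bounded as $\lambda\downarrow n_l$. The Cauchy–Schwarz inequality gives $c|y_1|^2\le\langle y,(n_l-H_e)y\rangle$. Applying Eq. (4) to $y$, with $\|Hy\|^2=\|H_ey\|^2+|\hat C_+y_1|^2$, we obtain

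$$
\langle y,(n_l-H_e)y\rangle\ge c\|\nabla y\|^2,\qquad (\nabla y)_j=y_{j+1}-y_j.\tag{10}
$$

### B. Nonlinear interaction

Let $\Gamma=\mathrm{diag}(\gamma_a,\gamma_b)>0$, $\gamma=\max(\gamma_a,\gamma_b)$ and $C_s>0$. With the phase mismatch $\delta$, the propagation equations are [1]

$$
-i\partial_\zeta U=HU+e^{-i\delta\zeta}S\,\Gamma U^*,\qquad -i\partial_\zeta S=C_sTS+\tfrac12e^{i\delta\zeta}U^T\Gamma U,\tag{11}
$$

where products are taken site by site. We call $p=-\delta/2$ the phase-matching point. We measure power by the conserved quantity $P=\|U\|^2+2\|S\|^2$, which is within a factor of two of the sum of the component powers used in Ref. [1].

## III. Solitons

A soliton is a non-zero solution $U=ue^{i\mu\zeta}$, $S=se^{2iq\zeta}$ of finite power, where $\mu=q+p$. As in Ref. [1], we work in the spectrally allowed domain

$$
|q|>C_s,\qquad n_l<\mu<n_u.\tag{12}
$$

The threshold at a given $p$ is the infimum of $P$ over such solitons. Put $\sigma=\operatorname{sgn}q$, $t=\sigma s$ and $V=t\Gamma$. The signs $\sigma=+$ and $\sigma=-$ correspond to the $B$- and $A$-type ranges of Ref. [1]. The stationary equations are

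$$
Lu=Vu^*,\quad Kt=\tfrac12\rho;\qquad L=\sigma(\mu-H),\quad K=2|q|-\sigma C_sT,\quad \rho_j=u_j^T\Gamma u_j.\tag{13}
$$

Here $2(|q|-C_s)\le K\le2(|q|+C_s)$. Define $r\in(0,1)$ by $r+1/r=2|q|/C_s$. Then

$$
(K^{-1})_{jk}=\frac{(\sigma r)^{|j-k|}}{2\sqrt{q^2-C_s^2}},\qquad (K_e^{-1})_{jk}=\frac r{C_s}\sum_{l=1}^{\min(j,k)}(\sigma r)^{j+k-2l}.\tag{14}
$$

Thus $t\ge0$ for real solitons with $q>0$. For $q<0$ it may change sign.

**A general lower bound.** In either array, let $d$ be the distance from $\mu$ to the FH spectrum, and $d_\sigma$ the smallest positive point of the spectrum of $L$. In the bulk, $d_+=\mu-n_l$ and $d_-=n_u-\mu$. If $d>0$, Eq. (13) gives $d\le\gamma\|t\|$ and

$$
4(|q|-C_s)\|t\|^2\le2\langle t,Kt\rangle=\langle Vu^*,L^{-1}Vu^*\rangle\le\gamma^2\|t\|^2\|u\|^2/d_\sigma .
$$

Every soliton, real or complex, therefore obeys

$$
\gamma^2P\ge2d^2+4(|q|-C_s)d_\sigma.\tag{15}
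$$

Suppose that $p+\sigma C_s$ lies in the same spectral gap as $\mu$, at a distance $D_\sigma$ from the spectrum. Then $d_\sigma\ge D_\sigma$ and $d\ge D_\sigma-(|q|-C_s)$, so that

$$
P\ge2D_\sigma^2/\gamma^2.\tag{16}
$$

**Variational construction.** Real solitons are the non-zero critical points of

$$
J(u)=\tfrac12\langle u,Lu\rangle-\Psi(u)=\min_\tau\left[\tfrac12\langle u,(L-\tau\Gamma)u\rangle+\tfrac12\langle\tau,K\tau\rangle\right],\tag{17}
$$

where $\Psi=\frac18\langle\rho,K^{-1}\rho\rangle$. Their action is $E=J=\Psi=\frac12\langle t,Kt\rangle$. The bounds on $K$ and Eq. (14) give

$$
\|t\|^2\le\frac E{|q|-C_s},\qquad\|t\|_\infty^2\le\frac E{\sqrt{q^2-C_s^2}},\qquad\|\rho\|^2\le16(|q|+C_s)E.\tag{18}
$$

Let $L$ be invertible, with negative spectral subspace $\mathcal Y$. For a real trial field $g\in\ell^{4/3}$ with $\langle g,L^{-1}g\rangle>0$, define

$$
[g]=\Big(\sum_j(g_j^T\Gamma^{-1}g_j)^{2/3}\Big)^{3/2},\qquad J_g=\sup\{J(w):w\in\mathcal Y\oplus\mathbb RL^{-1}g\}.
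$$

Normalize $\langle g,L^{-1}g\rangle=1$, take $w=y+\lambda L^{-1}g$ with $y\in\mathcal Y$, and write $\rho_w=w^T\Gamma w$. By Hölder's inequality,

$$
\langle w,Lw\rangle=\langle y,Ly\rangle+2\lambda\langle w,g\rangle-\lambda^2\le\langle w,g\rangle^2\le[g]\,\|\rho_w\|.\tag{19}
$$

Since $\Psi(w)\ge\|\rho_w\|^2/(16(|q|+C_s))$, we find for any normalization

$$
J_g\le(|q|+C_s)\,[g]^2/\langle g,L^{-1}g\rangle^2.\tag{20}
$$

By the same estimates, $J(w)\ge0$ bounds first $\|\rho_w\|$, then $\langle w,g\rangle$, and then $\lambda$ and $y$.

We use the Kryszewski–Szulkin linking theorem [15]. Let $J=\frac12\|u^+\|^2-\frac12\|u^-\|^2-\Psi$ on a separable Hilbert space, with $u^-\in\mathcal Y$ and $u^+\in\mathcal Y^\perp$. Let $\Psi\ge0$ be $C^1$ and weakly sequentially lower semicontinuous, with a weakly sequentially continuous gradient. Suppose that $J\ge c_0>0$ on a sphere in $\mathcal Y^\perp$, and that $J\le0$ on the boundary of a larger half-ball in $\mathcal Y\oplus\mathbb R_+z$, where $0\ne z\in\mathcal Y^\perp$. Then there is a sequence $u^{(n)}$ along which $J'\to0$ and $J$ tends to a level between $c_0$ and its supremum on the half-ball.

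These conditions hold in the norm $\||L|^{1/2}u\|$. Indeed, $\Psi$ is quartic, and weak convergence in $\ell^2$ is bounded pointwise convergence. We obtain a sequence at a level $J_*\in(0,J_g]$.

Along it, $\Psi=J-\frac12\langle J',u\rangle=J_*+o(1+\|u\|)$ and $d\|u\|\le\|Vu\|+o(1)=O(\Psi^{3/4})+o(1)$. So the sequence is bounded and $\Psi\to J_*$. Because $\|\rho\|\le\gamma\|u\|_\infty\|u\|$, there are sites $j_n$ at which $|u^{(n)}|$ stays away from zero.

In the infinite array, shifting $j_n$ to the origin and taking a weak limit gives a soliton with $E\le J_g$. The least action $E_b$ of real bulk solitons is positive, since $\|t\|\ge d/\gamma$. It is attained, by the same argument applied to a minimizing sequence.

In the semi-infinite array, unbounded $j_n$ would produce a bulk soliton with $E\le J_g$. Consequently, *the semi-infinite array has a real soliton with $E\le J_g$ whenever its level $J_g$ is below $E_b$.*

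### A. Bulk solitons

The powers of bulk solitons are controlled by

$$
Q_\sigma(\mu)=\inf\left\{\frac{[g]}{\langle g,L^{-1}g\rangle}:\ \langle g,L^{-1}g\rangle>0\right\},\tag{21}
$$

which does not involve $C_s$. It is a lattice analogue of the optimal-potential constant of Ref. [11]. Since $\|g\|^2\le\gamma[g]$ and $\partial L^{-1}/\partial d_\sigma=-L^{-2}$, the function $Q_\sigma$ is locally Lipschitz, non-decreasing in $d_\sigma$, and at least $d_\sigma/\gamma$.

*Real bulk solitons exist at every point of the domain (12). Their threshold is zero if and only if*

$$
p\le n_l-C_s\quad\text{or}\quad p\ge n_u+C_s.\tag{22}
$$

*In these cases there are solitons with $P=O(d^{1/2})$ as $\mu$ approaches $n_l$ or $n_u$, respectively.*

Existence has just been shown, and Eq. (20) gives

$$
E_b\le(|q|+C_s)\,Q_\sigma(\mu)^2.\tag{23}
$$

If Eq. (22) fails, then $p+\sigma C_s$ lies in the gap for each sign allowed by Eq. (12). Equation (16) then gives a positive threshold.

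If Eq. (22) holds, we can let $d=d_\sigma\to0$ with $|q|-C_s\ge d$. Let $g$ equal the band-edge Bloch vector on $\ell=\lceil d^{-1/2}\rceil$ consecutive sites and vanish elsewhere. A fixed fraction of its norm lies at $|\kappa|\le1/\ell$, and the negative part of $L^{-1}$ stays bounded. Thus $\langle g,L^{-1}g\rangle\ge c\ell/d$, while $[g]=O(\ell^{3/2})$. Hence $E_b=O(d^{3/2})$.

For the least-action soliton, Eq. (18) gives $\|t\|^2=O(d^{1/2})$, $\|t\|_\infty^2=O(d)$ and $\|\rho\|^2=O(d^{3/2})$. Therefore

$$
\|Vu\|^2\le\gamma\|t\|_\infty\|t\|\,\|\rho\|=O(d^{3/2}).
$$

The component $y$ of $u$ in $\mathcal Y$ belongs to the distant band, so $\|y\|^2=O(d^{3/2})$. The remainder satisfies $d\|u-y\|^2\le4E_b-\langle y,Ly\rangle=O(d^{3/2})$. This proves $P=O(d^{1/2})$.

The restriction assumed in Ref. [1] is thus unnecessary: $\mu$ must lie in the gap, but $p$ need not. In the reference geometry the poling compensates a mismatch of about $1.15$. Moving $p$ from mid-gap to the range (22) changes $\delta$ by $0.012$, so a change of about one per cent in the poling period removes the threshold.

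*For fixed $p$ inside the gap, the threshold of real bulk solitons is*

$$
P_b=2\min\{Q_+(p),Q_-(p)\}^2+O(\sqrt{C_s}),\qquad C_s\to0.\tag{24}
$$

To prove this we use two lower bounds. For real $\tau$ and $g=\tau\Gamma u$, Eq. (21) and Hölder's inequality give

$$
Q_\sigma\langle g,L^{-1}g\rangle\le[g]\le\|\tau\|\,\langle|\tau|,\rho\rangle.\tag{25}
$$

Take $\tau=t$, so that $\langle g,L^{-1}g\rangle=\langle t,\rho\rangle$. The ratio $\langle t,\rho\rangle/\langle|t|,\rho\rangle$ equals one for $q>0$. For $q<0$ it is at least $\langle t,Kt\rangle/(\|t\|\|Kt\|)\ge(1-C_s^2/q^2)^{1/2}$, by the Kantorovich inequality. Thus

$$
\|s\|^2\ge Q_+(\mu)^2\quad(q>0),\qquad\|s\|^2\ge(1-C_s^2/q^2)\,Q_-(\mu)^2\quad(q<0).\tag{26}
$$

Next, split $s=s_+-s_-$ into its positive and negative parts, and put $g_\pm=s_\pm\Gamma u$. Since $u=(\mu-H)^{-1}(g_+-g_-)$,

$$
\langle|s|,\rho\rangle=\langle g_+,(\mu-H)^{-1}g_+\rangle+\langle g_-,(H-\mu)^{-1}g_-\rangle .
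$$

Applying Eq. (25) to both terms gives $\|s\|\ge\min_\pm Q_\pm(\mu)$. We use this bound for $|q|\le\sqrt{C_s}$, and Eq. (26) with $Q_\sigma(\mu)\ge Q_\sigma(p)$ otherwise. This gives the lower estimate in Eq. (24).

For the upper estimate take $|q|=\sqrt{C_s}$. Equations (18) and (23) give $\|t\|^2\le Q_\sigma(p)^2+O(\sqrt{C_s})$ and $\|u\|^2\le\gamma\|t\|^2\|\rho\|/d^2=O(\sqrt{C_s})$, as required.

The bulk threshold is therefore set by the FH band structure, the nonlinear coefficients and the phase matching. It cannot be removed by weakening the SH coupling.

### B. Edge solitons

The sign in Eq. (7) decides whether the edge binds a soliton.

*There is a constant $M$, depending only on $H$ and $\Gamma$, with the following property. At every point of the domain (12) with*

$$
q(\mu-n_e)>0,\qquad |q|\ge MC_s,\tag{27}
$$

*the semi-infinite array has a real soliton whose action is below that of every real bulk soliton. Conversely, if $q(\mu-n_e)\le0$, every real soliton of the semi-infinite array obeys the bulk bounds (26), and for $q>0$ it has $E\ge E_b$.*

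We start with the converse. Extend the soliton by zero, and put $g=Vu$ and $\xi=\hat C_+u_1$. With the operator $L$ of the infinite array,

$$
\langle g,L^{-1}g\rangle=\langle t,\rho\rangle+\sigma\,\xi^TG(\mu)\xi\ge\langle t,\rho\rangle .
$$

The derivation of Eq. (26) therefore still applies. If $q>0$, then $V\ge0$, and for $w=y+\lambda L^{-1}g$ we have

$$
\langle w,Lw\rangle\le2\lambda\langle w,Vu\rangle-\lambda^2\langle u,Vu\rangle\le\langle w,Vw\rangle .
$$

Equation (17) with $\tau=t$ gives $E_b\le J_g\le E$.

This explains the interval $C_s<q\le n_e-p$ in which no edge solitons were found in Ref. [1]. There $\mu\approx n_e$, and any real solution must carry an SH power of at least $(\mu-n_l)^2/\gamma^2$, which exceeds 4 kW.

We now prove existence, with $M\ge2$. Put $\epsilon=\sigma(\mu-n_e)>0$. The trial field $g=\phi$ gives $J_g\le(|q|+C_s)[\phi]^2\epsilon^2$. If this bound is below $E_b$, we are done. Otherwise, let $(u,t)$ be a bulk soliton of action $E_b$. By Eq. (18),

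$$
\|t\|_\infty\le3^{1/4}[\phi]\,\epsilon.\tag{28}
$$

We shall cut the array in the tail of this soliton and show that the level drops. This takes three steps.

First, for any translate of $t$ we need

$$
\langle y,(L_e-V)y\rangle\le-c\|y\|^2,\qquad y\in\mathcal Y_e.\tag{29}
$$

For $q>0$ this follows from $V\ge0$. For $q<0$, the inequality $Kt\ge0$ implies $t_-\le(C_s/2|q|)\,Tt_+$. Together with $\rho_{y,j\pm1}\le2\rho_{y,j}+2\gamma|y_{j\pm1}-y_j|^2$ and $|q|\ge2C_s$, this gives

$$
\langle y,Vy\rangle\ge-(2C_s/|q|)\,\gamma\|t\|_\infty\|\nabla y\|^2.
$$

By Eq. (10), $\langle y,L_ey\rangle\le-(\mu-n_l)\|y\|^2-c\|\nabla y\|^2$. In view of Eq. (28), Eq. (29) holds for a sufficiently large $M$ independent of $\mu$.

Second, we choose the position of the cut. The FH equation is a linear recurrence with invertible transfer matrices. As $j\to-\infty$ they converge to a matrix whose eigenvalues solve $D(z+1/z,\mu)=0$. Its spectral radius $\Lambda$ is bounded over the gap, so $r\Lambda<1$ for large $M$. Fix $\beta\in(\Lambda,1/r)$. In a suitable norm, the transfer matrices far to the left are bounded by a constant smaller than $\beta$. Hence $|u_N|\beta^{|N|}\to\infty$ along a sequence $N\to-\infty$.

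For such $N$, let $k=n$ maximize $|u_k|\beta^{-\max(k-N,0)}$. Then $n\to-\infty$, and $|u_k|\le|u_n|\beta^{\max(k-n,0)}$ for all $k$. Shift the site $n$ to the origin. Using Eq. (14) and $r\beta<1$, we have along this sequence

$$
0<|u_0|\to0,\qquad |u_j|\le|u_0|\ \ (j\le0),\qquad |t_0|+|t_1|=o(|u_0|).\tag{30}
$$

Third, we build the trial field. Let $h_j=[(\mu-H)^{-1}]_{j0}\,G^{-1}u_0$, so that $h_0=u_0$. The field $h/|u_0|$ is uniformly exponentially localized at the origin, and $t\to0$ pointwise. Thus $\|Vh\|_{\ell^1}=o(|u_0|)$.

Let $z$ be the restriction of $u-h$ to $j\ge1$. There $L_ez=Vu$ and $(L_e-V)z=Vh$. On the whole array, $\langle u,Vh\rangle=\langle u,Lh\rangle=\sigma u_0^TG^{-1}u_0$. Equations (30) and (7) now give

$$
\langle z,(L_e-V)z\rangle=\sigma u_0^TG^{-1}u_0+o(|u_0|^2)\le-c|u_0|^2.
$$

The cross terms with $\mathcal Y_e$ are controlled by $\|Vh\|=o(|u_0|)$ and Eq. (29). Hence $L_e-V\le-c|u_0|^2$ on $\mathcal Y_e\oplus\mathbb Rz$.

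For small fixed $c'>0$, the weaker potential $\tau=(1-c'|u_0|^2)\,t|_{j\ge1}$ still satisfies $L_e-\tau\Gamma\le0$ on this space. Take $g=L_ez\in\ell^1$, for which $\langle g,L_e^{-1}g\rangle\to4E_b>0$. Equations (17) and (30) yield

$$
J_g\le(1-c'|u_0|^2)^2\,(E_b+C_s|t_0t_1|)<E_b
$$

far enough along the sequence. This completes the proof.

The conditions can be made explicit in the reference geometry. The two roots $x$ of Eq. (3) have a product below $7.6$, and they are either complex conjugate or both larger than $2$. This gives $\Lambda+1/\Lambda<3.8$, so $M=2$ suffices for $q>0$.

For $q\le-2C_s$, Eq. (29) also follows from $\gamma\|t_-\|_\infty<\mu-n_l$. As $\gamma[\phi]\approx3.2$, it suffices that $|q|(\mu-n_l)\ge4.5\,C_s(n_e-\mu)$. For $p=n_e$, these conditions cover about 99% of the gap.

### C. Threshold and stability of edge solitons

Near the linear edge mode we can treat all $|q|>C_s$. Put $q_0=n_e-p$, $\epsilon=\sigma(q-q_0)$ and $\rho_e=\phi^T\Gamma\phi$, and define

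$$
F=\langle\rho_e,K_e^{-1}\rho_e\rangle=\frac r{C_s}\sum_{l\ge1}\Big(\sum_{j\ge l}(\sigma r)^{j-l}\rho_{e,j}\Big)^2 .
$$

By Eq. (6), $F$ is a rational function of $r$. We assume $\sum_j(-1)^jjf_j^2\ne0$. In the reference geometry this sum is $-0.14f_1^2$. From here on we drop the subscript $e$ on operators.

*There are $\epsilon_0,\tau_0>0$, independent of $q$ and $C_s$, such that the following holds for $|\epsilon|\le\epsilon_0$. A soliton with $\|s\|_\infty\le\tau_0$ exists if and only if $\epsilon>0$. It is unique and real up to the overall phase, and its power is*

$$
P=P_0\,[1+O(\epsilon)],\qquad P_0=\frac{d}{d|q|}\,\frac{(q-q_0)^2}{F},\tag{31}
$$

*uniformly in $|q|>C_s$.*

Let $\Pi$ project onto $\phi^\perp$. The operator $L^{-1}\Pi$ is uniformly bounded for small $|\epsilon|$. It is also bounded in the norm $\|w\|_*=\|e^{\nu j}w\|$ for small $\nu>0$. Indeed, it equals $(L+\phi\phi^T)^{-1}\Pi$, and conjugation by $e^{\nu j}$ changes $L+\phi\phi^T$ by $O(\nu)$.

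For small $\tau_0$, a soliton cannot be orthogonal to $\phi$. Fixing the phase, write $u=\alpha(\phi+w)$ with $\alpha>0$ and $w\perp\phi$. With $\eta=\alpha^2/(2|q|)$ and $\mathcal K=|q|K^{-1}$, Eq. (13) becomes

$$
t=\eta\,\mathcal K\rho_{\phi+w},\qquad w=L^{-1}\Pi V(\phi+w^*),\qquad\epsilon=\langle\phi,V(\phi+w^*)\rangle.\tag{32}
$$

Equation (14) gives $|\mathcal K_{jk}|\le k\,r^{|j-k|}$, and $\mathcal K\ge1/4$. Hence $|q|F$ lies between two positive constants.

The second equation gives $\|w\|_*=O(\tau_0)$. Pairing the first with $\rho_e$ then gives $\eta=O(\tau_0)$. In this range the first two equations define a contraction for $w$. Its unique fixed point is real, with $\|w\|_*=O(\eta)$. The third equation becomes $\epsilon=\eta|q|F+O(\eta^2)$. By the implicit function theorem it has one small root $\eta$, of the sign of $\epsilon$. Thus $\alpha^2=(2\epsilon/F)[1+O(\epsilon)]$.

The kernel bound also gives $\|\mathcal K(\rho_{\phi+w}-\rho_e)\|=O(\epsilon)(1-r)^{-1/2}$. On the other hand,

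$$
\|\mathcal K\rho_e\|^2=\frac2\pi\int_0^\pi\frac{q^2\big(\sum_j\rho_{e,j}\sin j\kappa\big)^2}{(2|q|-2\sigma C_s\cos\kappa)^2}\,d\kappa\ge\frac c{1-r}.
$$

For $r$ near one, this follows by integrating within $1-r$ of $\kappa=0$ or $\pi$, where the sine series has a simple zero. Otherwise it follows from $\mathcal K\ge1/4$. So $\|t\|=\frac12\alpha^2\|K^{-1}\rho_e\|[1+O(\epsilon)]$. Since $dF/d|q|=-2\|K^{-1}\rho_e\|^2$, we arrive at Eq. (31).

*The edge threshold is zero if and only if $|p-n_e|\ge C_s$. Otherwise, as $C_s\to0$, it equals*

$$
P_e=[1+O(C_s)]\inf_{|q|>C_s}P_0=O(C_s^2).\tag{33}
$$

For $|q_0|\ge C_s$, let $\epsilon\downarrow0$. Then $P_0=O(\epsilon+\epsilon^2/(1-r))\to0$. This includes $|q_0|=C_s$, where $\epsilon=C_s(1-r)^2/(2r)$.

For $|q_0|<C_s$, positivity follows from Eq. (16). The choice $|q|=2C_s$ gives $P=O(C_s^2)$. Here $d_\sigma=\epsilon>|q|-C_s$, so by Eq. (15) any soliton of such power has $|q|$, $\epsilon$ and $\|s\|_\infty$ of size $O(C_s)$. It is therefore described by Eq. (31). The infimum of $P_0\ge c|q|\epsilon$ is also reached at $|q|=O(C_s)$, which proves Eq. (33).

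In the reference geometry with $p=n_e$, the choice $q>0$, $r=0.7$ gives $P_0\approx0.35$ W. At the same phase matching, Eq. (16) requires at least 2.9 kW for any bulk soliton.

Finally, we show that the Vakhitov–Kolokolov criterion [16] is exact for these solitons, although their energy is indefinite.

*Let $C_s\le1$, and let $|q|/C_s$ lie in a compact subset of $(1,\infty)$. For sufficiently small $\epsilon>0$, the edge soliton is spectrally stable if and only if $dP/d|q|\ge0$.*

Put $Bx=x\Gamma u$ for a scalar field $x$. Linearization of Eq. (11) leads to

$$
\mathcal L_+X=\omega Y,\quad\mathcal L_-Y=\omega X,\qquad\mathcal L_\pm=\begin{bmatrix}L\mp V&-B\\-B^T&K\end{bmatrix}.
$$

Since $V$ and $B$ are compact, instability means a non-real eigenvalue $\omega$. We have $\|V\|=O(\epsilon)$ and $\|B\|^2=O(C_s\epsilon)$. Let $2b=\min(n_u-n_e,n_e-n_l)$.

For non-real $\omega$ with $|\omega|\ge b/2$, we use a weighted resolvent argument in the manner of Kato [17]. The FH components $\xi_\pm$ of $X\pm Y$ satisfy

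$$
\xi_\pm=(L\mp\omega)^{-1}\left[V\xi_\mp+B(K\mp\omega)^{-1}B^T\xi_\pm\right].
$$

Equation (14), with complex $|r|<1$, bounds the kernel of $(K\mp\omega)^{-1}$ by $\min(j,k)/C_s$. The operators in the bracket thus have kernels of size $O(\epsilon)e^{-c(j+k)}$. By Eq. (8), the right-hand side is a contraction in a norm with a weak exponentially decaying weight. So there is no such eigenvalue.

For the remaining $\omega$ we count negative directions. With $\psi=(u,2t)$,

$$
\mathcal L_-\psi=0,\qquad\mathcal L_+\partial_{|q|}(u,t)=-\psi,\qquad\langle\psi,\mathcal L_+^{-1}\psi\rangle=-\tfrac12\,dP/d|q|.\tag{34}
$$

The Schur complements $L\mp V-BK^{-1}B^T$ are $O(\epsilon)$ perturbations of $L$. Each has one eigenvalue in $(-b,b)$, equal to $-2\epsilon+O(\epsilon^2)$ and $0$, respectively. Hence $\mathcal L_+$ is indeed invertible, and zero is a simple isolated eigenvalue of $\mathcal L_-$.

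Let $\mathcal N$ be the spectral subspace $\mathcal L_-\le-b$, which is close to $\mathcal Y\oplus0$. The vectors whose FH part belongs to the spectrum above $-b$ of either Schur complement form a subspace complementary to $\mathcal N$. On these subspaces, $\mathcal L_-\ge0$ and $\mathcal L_+$ has one negative direction. Therefore $\mathcal L_-$ is positive definite on $\mathcal M=(\mathcal N\oplus\mathbb R\psi)^\perp$. Also, the form

$$
\mathcal S(X)=\max_{N\in\mathcal N}\langle X+N,\mathcal L_+(X+N)\rangle,\qquad X\in\mathcal N^\perp,
$$

has at most one negative direction. It has exactly one, because $\mathcal L_+\psi=-2(Vu,0)$ gives $\mathcal S(\psi)=-2\alpha^2\epsilon[1+O(\epsilon)]$. An invertible form with one negative direction is non-negative on $\psi^\perp$ exactly when its inverse form is non-positive at $\psi$. By Eq. (34), $\mathcal S\ge0$ on $\mathcal M$ if and only if $dP/d|q|\ge0$.

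For $\omega\ne0$, the eigenvalue problem is the compression of $(\mathcal L_+-\omega^2\mathcal L_-^{-1})X=0$ to $\mathcal N\oplus\mathcal M$. Its off-diagonal blocks are $O(\epsilon)$. If $|\omega|\le b/2$ or $\omega^2\le0$, its $\mathcal N$ block is uniformly invertible. Solving the $\mathcal N$ equation gives $\|X_{\mathcal N}\|=O(\epsilon)\|X_{\mathcal M}\|$, and hence

$$
\langle X,\mathcal L_-^{-1}X\rangle\ge c\|X_{\mathcal M}\|^2.\tag{35}
$$

It follows that $\omega^2$ is real.

For $\omega^2=-\lambda\le0$, eliminating $X_{\mathcal N}$ leaves a self-adjoint operator on $\mathcal M$ with positive essential spectrum. At $\lambda=0$ its form is $\mathcal S$. Its derivative in $\lambda$ is the left-hand side of Eq. (35), which is uniformly positive. It therefore has a kernel at some $\lambda>0$ exactly when $\mathcal S$ takes a negative value on $\mathcal M$. This proves the criterion.

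In particular, for $|q_0|>C_s$ we have $dP/d|q|\to2/F>0$ as $\epsilon\to0$. The thresholdless edge solitons are then spectrally stable at low power.

## IV. Summary

Bulk solitons exist throughout the spectrally allowed domain of equidistant lithium niobate arrays. Contrary to the earlier conclusion, they can be thresholdless, and Eq. (22) is the exact condition. For phase matching inside the gap, their threshold stays finite as $C_s\to0$, whereas the edge threshold is at most of order $C_s^2$.

The existence of edge solitons is governed by the on-site Green matrix, which changes sign at the topological edge mode. For $q(\mu-n_e)>0$ and weak SH coupling, the edge binds solitons up to the band edge. For the opposite sign, the lower bounds (26) for bulk solitons also hold at the edge. At low power, the slope of the power curve decides the spectral stability of edge solitons.

These results concern infinite and semi-infinite arrays. We have not addressed the stability of bulk solitons, the continuity of the variational solutions in $q$, or solitons embedded in the SH band. For $C_s<|q|<MC_s$, the general existence result for edge solitons covers only the vicinity of the linear edge mode.
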